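\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ergodicity and the exact role of symmetry]{Ergodicity of the geodesic flow on surfaces of the first kind: the exact role of symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pandazis and \v Sari\'c proved that a symmetric flute, or an end symmetric surface with finitely many ends and bounded handles, is parabolic whenever its covering group is of the first kind. We find the exact range of this phenomenon. Glue pairs of pants and handles along an arbitrary infinite tree, and fix the twists and the handles. Then being of the first kind implies parabolicity, for every choice of cuff lengths, if and only if there are countably many ends, all but finitely many twists are $0$ or $1/2$, and the handles have essential loops of bounded length at their marked points. In particular, every other constant twist occurs on a non-parabolic flute of the first kind, which answers a question of Gordillo Herrer\'ias and Le Quellec.
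\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic Riemann surface $X=\HH/\Gamma$ is called \emph{parabolic} when it carries no Green's function. This happens exactly when its geodesic flow is ergodic, and exactly when the Poincar\'e series $\sum_{g\in\Gamma}e^{-d(z,gz)}$ diverges \cite{AS,Ni}. The group of a parabolic surface is of the first kind, that is, its limit set is the whole circle. The converse fails for some Cantor tree surfaces (McMullen \cite{Mc}) and for some flutes (Kinjo \cite{Ki}).

Basmajian, Hakobyan and \v Sari\'c \cite{BHS} studied the type problem in Fenchel--Nielsen coordinates. They obtained the converse for zero-twist flutes, and for half-twist flutes with increasing concave lengths. Pandazis and \v Sari\'c \cite{PS} discovered that symmetry makes any assumption on the cuff lengths unnecessary. They proved the converse for all flutes with twists in $\{0,\frac12\}$. They also proved it for end symmetric surfaces with finitely many ends, provided that the geodesics $\beta_n$ bounding the handles and the geodesics $\gamma_n$ inside them have lengths between two positive constants.

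Hakobyan, Pandazis and \v Sari\'c \cite{HPS} constructed parabolic surfaces with countably many ends and arbitrarily large cuffs. In their Loch Ness monsters the $\beta_n$ are only bounded above. Gordillo Herrer\'ias and Le Quellec \cite{GL} gave a criterion for a flute to be of the first kind and, with \cite{PS}, a parabolicity criterion for symmetric flutes. They asked whether the converse persists when the twists are multiples of $\frac14$, or of a fixed $\frac1q$.

We determine all twists and handles for which the converse holds regardless of the cuff lengths. A \emph{handle} is a hyperbolic torus with one boundary geodesic. A \emph{piece} is a handle or a geodesic pair of pants, possibly with cusps. Glue infinitely many pieces along all their boundary geodesics, so that the dual graph is a tree. Every orientable surface of infinite type arises topologically in this way \cite{Ri}. We reserve the word \emph{cuff} for a geodesic shared by two pairs of pants, and measure its twist as a fraction of its length. On the boundary of a handle $T$, mark a foot $m$ of a seam of the adjacent pair of pants, and put
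\[
r(T)=\text{the length of a shortest non-contractible loop in $T$ based at $m$}.
\]
The two possible feet are exchanged by the elliptic involution of $T$, so the choice is immaterial. A \emph{gluing scheme} consists of the tree, the twists of the cuffs, and the pointed handles $(T,m)$. Thus it records all Fenchel--Nielsen coordinates except the cuff lengths. Each choice of these lengths gives a surface $X=\HH/\Gamma$. Our main result is the following (see Theorems \ref{thm:pos} and \ref{thm:neg}).

\begin{theorem}\label{thm:main}
For any gluing scheme the following are equivalent.
\begin{itemize}
\item[(A)] For every choice of cuff lengths, $X$ is parabolic if and only if $\Gamma$ is of the first kind.
\item[(B)] There are at most countably many ends, all but finitely many cuffs have twist in $\{0,\frac12\}$, and the numbers $r(T)$ are bounded above.
\end{itemize}
\end{theorem}

Under (B), Theorem \ref{thm:pos} also expresses parabolicity by the divergence of one explicit series for each end other than a cusp, without monotonicity of the lengths. For flutes such series are known \cite{BHS,PS,HPS,GL}. Since $r(T)\le\ell(\partial T)$, both equivalence theorems of \cite{PS} are special cases of Theorem \ref{thm:main}. Their sharp forms are as follows.

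\begin{corollary}\label{cor:handles}
Let $X$ consist of a surface of finite area and finitely many Loch Ness end surfaces, with cuffs $\alpha_n$, handle boundaries $\beta_n$, and simple closed geodesics $\gamma_n$ inside the handles. Suppose that the twists on $\alpha_n$ and $\beta_n$ lie in $\{0,\frac12\}$. If
\[
\sup_n\min\{\ell(\beta_n),\ell(\gamma_n)\}<\infty
\]
in each end, then $X$ is parabolic if and only if $\Gamma$ is of the first kind. If the supremum is infinite in some end, then changing only the lengths of the $\alpha_n$ produces a non-parabolic surface of the first kind.
\end{corollary}

\begin{corollary}\label{cor:flute}
A sequence $(t_n)$ is the twist sequence of a non-parabolic flute of the first kind if and only if $t_n\notin\{0,\frac12\}$ for infinitely many $n$. For a constant twist $t\notin\{0,\frac12\}$, the cuff lengths can be taken strictly increasing to infinity.
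\end{corollary}

Hence the question of \cite{GL} has a negative answer for every $q\ge3$.

To prove that (B) implies (A), we use the idea of \cite{PS} that the front of a symmetric planar surface is a polygon which pinches to a point at each end. A reduction to one end at a time appears in \cite{HPS}. Our handles need not be symmetric or uniformly quasiconformally equivalent, so the quasiconformal step of \cite{PS} is unavailable. Instead we close up doubled crosscuts of the polygon by short arcs in the handles, and estimate the flux of the Green's function across them.

For the opposite implication we enlarge a group of the second kind infinitely often. Each enlargement puts a limit point in a prescribed arc and loses almost none of a wandering set on the circle. The final group is of accessible type in the sense of Pommerenke \cite{Po}. Basmajian and \v Sari\'c \cite{BS} obtained groups of the first kind by adjusting the twists. Here only the lengths may be adjusted.

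\section{Surfaces glued along a tree}

We refer to \cite{Bu} for hyperbolic trigonometry and the collar lemma. A finite connected union of pieces has a convex subset of $\HH$ as its universal cover. Passing to an increasing union, we see that the whole glued surface embeds in $X=\HH/\Gamma$, where $\Gamma$ is its fundamental group (see \cite{BS}).

Fix a root piece. The word \emph{beyond} refers to the direction away from the root. A \emph{ray} is a sequence of cuffs which are the consecutive edges of an infinite path in this direction. The ends of the surface correspond to the cusps and to the rays from the root.

The three \emph{seams} of a pair of pants cut it into two congruent right-angled hexagons, in which a cusp counts as a side of length zero. They meet each boundary geodesic in two antipodal points. A cuff is \emph{symmetric} if the points coming from its two sides agree, that is, if its twist is $0$ or $\frac12$.

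Let $Z$ be a connected union of pairs of pants whose interior cuffs are symmetric. The reflections in the seams fit together to an isometry $R$ of $Z$, and $Z$ is the double of a convex right-angled polygon, its \emph{front}. The sides fixed by $R$ are the \emph{mirror sides}. If $Z$ is finite, they alternate with sides representing the boundary components of $Z$, including the cusps. This orders the boundary components cyclically, independently of the lengths.

\begin{lemma}\label{lem:regroup}
Let $Z$ be as above and finite. Every convex right-angled polygon with the same cyclic labelling of sides, and with ideal vertices for the cusps, is the front of $Z$ for some choice of lengths.
\end{lemma}

\begin{proof}
Each interior cuff joins two non-consecutive mirror sides, and these pairs do not interlace. In the given polygon, the common perpendiculars of these pairs are halves of disjoint simple closed geodesics of the double. They cut the polygon into hexagons in the required pattern.
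\end{proof}

We record one computation. Let $g,g'\subset\HH$ be geodesics at distance $\eta>0$, oriented compatibly and parametrized by arclength from their common perpendicular. A point at infinity behind $g'$ has orthogonal projections $y\in g$ and $y'\in g'$. Representing $g,g'$ by concentric semicircles gives $\tanh(y'/2)=e^{\eta}\tanh(y/2)$. Equivalently, with $e^h=\coth(\eta/2)$,
\begin{equation}\label{eq:psi}
y'=\psi_h(y):=y+\log\frac{1-e^{-h-y}}{1-e^{-h+y}},\qquad |y|<h.
\end{equation}
Observe that $\psi_h'\ge1$, and that $\psi_h(y)-y\to0$ as $h-|y|\to\infty$.

\section{Completeness and parabolicity for surfaces with countably many ends}

Let $\alpha_1,\alpha_2,\dots$ be a ray of symmetric cuffs, with lengths $\ell_n$. Let $b_n\ge0$ be the third boundary length of the pair of pants between $\alpha_n$ and $\alpha_{n+1}$. The seam between these cuffs has length $\eta_n$, where
\begin{equation}\label{eq:hex}
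\cosh\eta_n=\frac{\cosh\frac{b_n}2+\cosh\frac{\ell_n}2\cosh\frac{\ell_{n+1}}2}{\sinh\frac{\ell_n}2\sinh\frac{\ell_{n+1}}2}.
\end{equation}
Let $2\le n_1<n_2<\cdots$ be the indices of the half twists, that is, of the cuffs on which two consecutive such seams have different feet. Put $\tau_n=\frac12\sum_{n_j\le n}(-1)^j\ell_{n_j}$.

\begin{theorem}\label{thm:pos}
If the scheme satisfies {\rm(B)}, then for any cuff lengths the following are equivalent.
\begin{enumerate}
\item $\Gamma$ is of the first kind.
\item $\sum_n\eta_n\cosh\tau_n=\infty$ for every ray of symmetric cuffs.
\item $X$ is parabolic.
\end{enumerate}
\end{theorem}

We need two lemmas. The first explains the role of $r(T)$.

\begin{lemma}\label{lem:torus}
Let $(T,m)$ be a handle with boundary $\beta$, and let $x\ne x'$ be points of $\beta$ symmetric about $m$. There is a simple arc $\lambda\subset T$ from $x$ to $x'$, of length at most $r(T)$, whose union with one of the arcs of $\beta$ from $x'$ to $x$ is either contractible or homotopic in $T$ to a simple closed geodesic of length at most $r(T)$.
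\end{lemma}

\begin{proof}
Write $r=r(T)$ and $b=\ell(\beta)$. A shortest non-contractible loop $\lambda_0$ at $m$ is a simple geodesic loop. If $\lambda_0=\beta$, take $\lambda\subset\beta$. Otherwise $\lambda_0$ meets $\beta$ only at $m$. Separating its endpoints slightly gives an essential simple arc, isotopic to a simple orthogeodesic $\nu$. The core geodesic $\gamma$ of the annulus $T\setminus\nu$ is homotopic to $\lambda_0$, so $\ell(\gamma)\le r$. The pair of pants $T\setminus\gamma$ has two equal boundary lengths, so the feet of $\nu$ are antipodal on $\beta$.

Slide these feet by signed distances $p,q$ along $\beta$, and let $f(p,q)$ be the length of the resulting geodesic arc. In $\HH$, this is the distance between points moving on two geodesics, so $f$ is convex. The half-turn about the midpoint of a lift of $\nu$ shows that $f(p,q)=f(q,p)$. If $|p-q|<b/2$, the feet do not collide during the slide. The geodesic arc is then simple, and together with either arc of $\beta$ it forms a loop homotopic to $\gamma$.

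The loop $\lambda_0$ is a limiting position $(p_0,q_0)$ with $|p_0-q_0|=b/2$. Along the segment from $(p_0,q_0)$ to $(q_0,p_0)$, the endpoints travel from $m$ to its antipode in opposite directions at equal speed. So they pass through $\{x,x'\}$. By convexity, $f\le r$ on this segment.
\end{proof}

Suppose that $X$ has a Green's function $G$, with pole in the interior of the root piece. The harmonic form $\omega=-\frac1{2\pi}{*dG}$ is square integrable away from the pole. For a separating simple closed curve $\lambda$, oriented as the boundary of the side containing the pole, put $\Phi(\lambda)=\int_\lambda\omega$. For the Green's function of a large compact subsurface, this flux is the harmonic measure of the part of the boundary beyond $\lambda$. In the limit we get
\begin{equation}\label{eq:mono}
0\le\Phi(\lambda')\le\Phi(\lambda)\quad\text{if $\lambda$ separates $\lambda'$ from the pole.}
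\end{equation}
The function $G$ is bounded near each cusp, so it extends harmonically across it. There is therefore no flux into a cusp, nor into a handle that does not contain the pole.

\begin{lemma}\label{lem:periods}
Let $\lambda_k$ be paths of bounded length. Then $\int_{\lambda_k}\omega\to0$ in each of the following cases.
\begin{itemize}
\item[(a)] The $\lambda_k$ are simple closed curves, and each piece meets only finitely many of them.
\item[(b)] The $\lambda_k$ start at the centers of pairwise disjoint embedded discs of radius $1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $W$ be any finite connected union of pieces containing the root, and let $k$ be so large that $\lambda_k$ misses $W$. If $\lambda_k$ bounds a disc or a once-punctured disc, its period is zero. Otherwise it is homotopic, outside the interior of $W$, to a simple closed geodesic $\lambda_k^*$ of bounded length with the same period. Each closed geodesic lies in the interior of some $W$, so it occurs only finitely often among the $\lambda_k^*$. Only finitely many closed geodesics of bounded length meet a given compact set. Hence the $\lambda_k^*$ leave every compact set, and so do their collars $C_k$ of a suitable fixed width. These collars have modulus bounded below, and Cauchy--Schwarz gives $|\int_{\lambda_k^*}\omega|\le C\|\omega\|_{L^2(C_k)}\to0$.

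(b) The centers leave every compact set. Let $L$ bound the lengths. The disc of radius $L+1$ about a lift of a center projects to $X$ with multiplicity bounded in terms of $L$, because the orbit of that lift is $2$-separated. The mean value inequality bounds $\sup_{\lambda_k}|\omega|$ by a constant times the $L^2$ norm of $\omega$ on the projected disc. This norm tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
The implication (3)$\Rightarrow$(1) is classical. Lift the front of the chain of pants along a symmetric ray. We obtain nested lifts $\tilde\alpha_n$ of its cuffs. At each half twist the seam switches to the other side of the front, so the offsets between consecutive feet are $\pm\ell_{n_j}/2$ with alternating signs. By Proposition A.1, the series in (2) diverges exactly when the $\tilde\alpha_n$ shrink to a point. If they converge to a geodesic instead, the half-plane behind it misses all lifts of all pieces, and $\Gamma$ is of the second kind. Thus (1)$\Rightarrow$(2).

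Assume (2), and suppose that $G$ exists. The fluxes across the cuffs form a non-negative unit flow from the root of the tree. This flow defines a probability measure on the set of rays from the root. That set is countable, so the measure has an atom. Hence there is a ray with
\begin{equation}\label{eq:atom}
\Phi(\alpha_n)\ge\Phi_0>0\quad\text{for all }n.
\end{equation}
After discarding an initial segment, $\alpha_1$ and all cuffs beyond it are symmetric. Let $Y$ be the union of the pairs of pants beyond $\alpha_1$, with reflection $R$. Identify its front with a convex polygon $\Pi$ in the upper half-plane. The lifts of the cuffs shrink to a point along every ray of $Y$. By K\"onig's lemma, the hexagons of $\Pi$ are therefore locally finite in $\HH$, and every point at infinity of $\Pi$ is an ideal vertex or the limit point of a ray. So $\Pi$ is closed and has countably many points at infinity.

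Normalize so that the $\tilde\alpha_n$ shrink to $\infty$ and $i$ is the midpoint of the side of $\Pi$ on $\tilde\alpha_1$. The vertical ray above $i$ lies in the interior of $\Pi$. It divides $\partial\Pi\cap\{|z|>1\}$ into a left part $A_-$ and a right part $A_+$. For all but countably many $\rho>1$, the set $\sigma_\rho=\Pi\cap\{|z|=\rho\}$ is a compact geodesic segment from $A_-$ to $A_+$. By Cauchy--Schwarz,
\[
\int_1^\infty\Big(\int_{\sigma_\rho\cup R\sigma_\rho}|\omega|\Big)^2\frac{d\rho}{\rho}\le2\pi\|\omega\|^2_{L^2(Y)}<\infty .
\]
We can thus choose such radii $\rho_k$, with $\rho_{k+1}>e^2\rho_k$, for which the inner integral tends to zero. Below $k$ is large, and we suppress it from the notation.

There are two possibilities:
\begin{itemize}
\item[(i)] Some point $z_-=z_+$ of $\sigma_\rho$ is within distance $1$ of both $A_-$ and $A_+$.
\item[(ii)] There is no such point. Then, by continuity, there are $z_\pm\in\sigma_\rho$ with $d(z_\pm,A_\pm)=1$ and $d(z_\pm,A_\mp)>1$.
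\end{itemize}
Pass to a subsequence on which the same possibility occurs. Choose $x_\pm\in A_\pm$ with $d(x_\pm,z_\pm)\le1$, and let $s$ be the geodesic segment from $x_-$ to $x_+$. It lies in $\{|z|\ge\rho/e\}$, so it eventually misses any given hexagon. It crosses the vertical ray once. In particular it meets $\partial\Pi$ only at its endpoints, which do not lie on a common side.

If $x_\pm$ is on a mirror side, let $\beta_\pm$ and $\lambda_\pm$ be the constant path. Otherwise $x_\pm$ is on the boundary of a handle. Let $\lambda_\pm$ be the arc from $x_\pm$ to $Rx_\pm$ given by Lemma \ref{lem:torus}, and $\beta_\pm$ the corresponding boundary arc from $x_\pm$ to $Rx_\pm$. The curve $\hat s=s\,\beta_+(Rs)^{-1}\beta_-^{-1}$ is simple and closed. It separates $X$, since $Y$ is planar and each boundary geodesic of $Y$ separates $X$. As it crosses the vertical ray once, it separates $\alpha_1$ from $\alpha_n$ for large $n$. By \eqref{eq:mono} and \eqref{eq:atom}, $|\int_{\hat s}\omega|\ge\Phi_0$.

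Since $r(T)$ is bounded, Lemmas \ref{lem:torus} and \ref{lem:periods}(a) give $\int_{\beta_\pm}\omega-\int_{\lambda_\pm}\omega\to0$. So we reach a contradiction once we show that the period of $\omega$ on
\[
s'=s\,\lambda_+(Rs)^{-1}\lambda_-^{-1}
\]
tends to zero. In case (i), $s'$ is a simple closed curve of bounded length, and Lemma \ref{lem:periods}(a) applies. In case (ii), replace $s$ by the broken geodesic through $x_-,z_-,z_+,x_+$, and $Rs$ by its reflection. This does not change the period. The segment $[z_-,z_+]$ and its reflection contribute $o(1)$, by the choice of $\rho$. What remains are two paths of bounded length from $z_\pm$ to $Rz_\pm$. The unit discs about $z_\pm$ lie in $\Pi$, so they are embedded in $X$, and they are disjoint for different $k$. Lemma \ref{lem:periods}(b) completes the proof.
\end{proof}

\section{The boundary maps of finite surfaces}

A \emph{block} is a connected hyperbolic surface $Q$ of finite area with compact geodesic boundary, in which one boundary geodesic $\alpha$ is the \emph{entrance} and one or more others are \emph{exits}. The remaining boundary geodesics are \emph{walls}.

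Embed the universal cover of $Q$ in $\HH$. For $y\in\alpha$, the perpendicular ray entering the cover at a lift of $y$ has an endpoint $\xi(y)$ at infinity. If $\xi(y)$ lies behind a lift of an exit, let $F_Q(y)$ be the point of that exit obtained by orthogonal projection. If $\xi(y)$ is a limit point of $\pi_1(Q)$, we say that $Q$ \emph{traps} $y$. Every branch of $F_Q$ has the form \eqref{eq:psi}. Hence $F_Q$ is open, $|F_Q'|\ge1$, and the endpoints $\pm h$ of a branch are trapped.

\begin{definition}
A block $Q$ is \emph{$\eps$-transparent} if $F_Q$ is defined and injective on a compact subset of $\alpha$ whose complement has length less than $\eps$. If it also traps a point of a non-empty open set $J\subset\alpha$, it is an \emph{$(\eps,J)$-block}.
\end{definition}

Suppose that the entrance of $Q'$ is glued to the only exit of $Q$. Then $F_{Q\cup Q'}$ extends $F_{Q'}\circ F_Q$. The union traps $y$ if $Q$ traps $y$ or $Q'$ traps $F_Q(y)$. Since $|F_Q'|\ge1$, the union of an $\eps$-transparent and an $\eps'$-transparent block is $(\eps+\eps')$-transparent.

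\subsection{Using the twists}
Let $P$ be a pair of pants with an entrance of length $\ell$, an exit of length $\ell'$, and a wall or cusp of length $b\ge0$. The \emph{principal branch} of $F_P$ is the one belonging to the seam from the entrance to the exit. By \eqref{eq:hex} it is $\psi_h$, with
\begin{equation}\label{eq:h}
e^{2h}=\frac{\cosh\frac b2+\cosh\frac{\ell+\ell'}2}{\cosh\frac b2+\cosh\frac{\ell-\ell'}2}.
\end{equation}

\begin{lemma}\label{lem:skip}
Fix $\ell,b,\eps$ and $J$. For all large $\ell'$, the block $P$ is $\eps$-transparent and $F_P$ is defined somewhere on $J$.
\end{lemma}

\begin{proof}
As $\ell'\to\infty$ we have $h\to\ell/2$. On a compact subinterval of $(-\ell/2,\ell/2)$, the increasing function $\psi_h$ is eventually defined and remains bounded. It is therefore injective modulo $\ell'$.
\end{proof}

Consequently, to construct $(\eps,J)$-blocks for arbitrary $\eps$, $J$ and entrance length, we may first move the entrance forward along any finite path of the tree. We give length $1$ to the cuffs branching off the path, decrease $\eps$, and replace $J$ by its image. We call this \emph{skipping}.

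\begin{lemma}\label{lem:twist}
Let $\alpha_0,\alpha_1,\dots$ be a ray with infinitely many non-symmetric cuffs. Fix $\ell_0=\ell(\alpha_0)$ and the third boundary lengths of the pairs of pants along the ray. Given $\eps$ and $J\subset\alpha_0$, there are $n$ and lengths $\ell_1,\dots,\ell_{n+1}$ for which the chain with entrance $\alpha_0$ and exit $\alpha_{n+1}$ is an $(\eps,J)$-block.
\end{lemma}

\begin{proof}
Parametrize $\alpha_j$ from the foot of the seam to $\alpha_{j+1}$. The foot of the seam from $\alpha_{j-1}$ is then at $t_j\ell_j$, where $t_j\in(-\frac12,\frac12]$ is the twist. By skipping, assume that $\alpha_1$ is not symmetric. Let $\alpha_k$ and $\alpha_n$, with $1<k<n$, be the next two non-symmetric cuffs, and let $\varsigma$ be the sign of $t_n$. We first find $a_1,\dots,a_n>0$ and real numbers $\theta_0=0,\theta_1,\dots,\theta_{n-1}$ with
\begin{equation}\label{eq:model}
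\begin{gathered}
\theta_j\equiv\theta_{j-1}+t_ja_j\pmod{a_j},\qquad 0<|\theta_j|<\tfrac12\min(a_j,a_{j+1})\qquad(1\le j<n),\\
\theta_{n-1}+t_na_n=\varsigma a_n/2 .
\end{gathered}
\end{equation}
Take $a_1=1$ and $\theta_1=t_1$. Suppose that $\theta_{j-1}\neq0$ is known. As $a_j$ runs through $(2|\theta_{j-1}|,\infty)$, the point $\theta_{j-1}/a_j$ runs through one of the half-circles $(0,\frac12)$ and $(-\frac12,0)$ of $\mathbb R/\mathbb Z$. If $t_j=0$ or $\frac12$, any such $a_j$ will do, and the sign of $\theta$ is kept or reversed, respectively. For $j=k$, the half-circle rotated by $t_k$ meets both half-circles, so $\theta_k$ can be given either sign. Choose it so that $\theta_{n-1}$ has sign $\varsigma$. Then $a_n=\theta_{n-1}/(\varsigma/2-t_n)>2|\theta_{n-1}|$ completes \eqref{eq:model}.

Choose a compact interval $K\subset(-\ell_0/2,\ell_0/2)$ of length greater than $\ell_0-\eps/2$, with a point $y_0\in J$ in its interior. Write $\phi=\psi_{\ell_0/2}$. For large $S$ put
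\[
\ell_j=Sa_j\quad(1\le j<n),\qquad \ell_n=\frac{S\theta_{n-1}+\phi(y_0)}{\varsigma/2-t_n}=Sa_n+O(1).
\]
For $1\le j<n$, the parameter of the principal branch from $\alpha_j$ to $\alpha_{j+1}$ is $h_j=\frac S2\min(a_j,a_{j+1})+O(1)$, by \eqref{eq:h}. Thus $h_j-S|\theta_j|\to\infty$. By \eqref{eq:psi} and induction, the composition of the principal branches sends $y\in K$ to $S\theta_j+\phi(y)+o(1)$ on $\alpha_j$, uniformly as $S\to\infty$. On $\alpha_n$ it gives
\[
\varsigma\ell_n/2+\phi(y)-\phi(y_0)+o(1).
\]
This is an increasing function of $y$ whose range has bounded length. Fix $S$ so large that it is injective modulo $\ell_n$ and that the image of $J$ contains a neighborhood of $\ell_n/2$. Finally let $\ell_{n+1}\to\infty$. The last pair of pants becomes $\eps/2$-transparent, and its trapped point $h_n$ tends to $\ell_n/2$, so it enters the image of $J$.
\end{proof}

\subsection{Using a branch or a handle}
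The next proof uses the arc system dual to a cut locus, as in Bowditch and Epstein \cite{BE}.

\begin{lemma}\label{lem:cut}
Let $Q$ be a block with $|\chi(Q)|\le2$. Suppose that every orthogeodesic from the entrance to itself or to a wall has length at least $D$. Then $Q$ is $\eps$-transparent for every $\eps>24\log\coth(D/4)$.
\end{lemma}

\begin{proof}
Partition $\HH$ into convex cells according to the nearest lift of the entrance or of a wall. Let $V$ be the open cell of a lift $\tilde\alpha$ of the entrance. Choose equivariantly an interior point on each edge of the partition, and join it to the two nearest lifts. This gives disjoint, pairwise non-homotopic, essential simple arcs in $Q$. There are at most $3|\chi(Q)|\le6$ such arcs. So $V$ has at most $12$ sides modulo the stabilizer of $\tilde\alpha$. Each side lies on a geodesic at distance at least $D/2$ from $\tilde\alpha$, whose projection to $\tilde\alpha$ has length at most $2\log\coth(D/4)$.

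Suppose that $y\in\tilde\alpha$ is outside the closures of these projections. Then all points of $\HH$ near $\xi(y)$ belong to $V$. Hence $\xi(y)$ is not a limit point, and it does not lie behind a lift of the entrance or of a wall. It must lie behind a lift of an exit. If two such points have the same image, then $g\xi(y)=\xi(y')$ for some $g\in\pi_1(Q)$. So $gV$ meets $V$, the element $g$ stabilizes $\tilde\alpha$, and $y=y'$ in $\alpha$. Deleting slightly larger open arcs gives the required compact set.
\end{proof}

For any piece $T$ and $m\in\partial T$, let $r(T,m)$ be the least length of a non-contractible loop at $m$ or of a path from $m$ to another boundary geodesic. For a pointed handle this is $r(T)$.

\begin{lemma}\label{lem:split}
Fix $\ell$, $\eps$ and $0<u<\ell/2$, and define $\delta$ by $\coth(\delta/2)=e^u$. For all large $b$ there is a pair of pants $P_b$ with boundary $\alpha,\beta,\alpha'$, where $\ell(\alpha)=\ell$ and $\ell(\beta)=b$, whose seam from $p\in\alpha$ to $m\in\beta$ has length $\delta$. With entrance $\alpha$, it traps the two points at distance $u$ from $p$. Moreover:
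\begin{itemize}
\item[(a)] With exits $\beta$ and $\alpha'$, it is $\eps$-transparent for large $b$.
\item[(b)] There is $r_0=r_0(\ell,u,\eps)$ such that, for every piece $T$ attached along $\beta$ with $r(T,m)\ge r_0$, the block $P_b\cup T$ with exit $\alpha'$ is $\eps$-transparent.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\cosh\delta=\coth u$, so the hexagon formula requires
\[
\cosh\tfrac{\ell(\alpha')}2=\cosh\tfrac\ell2\cosh\tfrac b2\,\big(\tanh\tfrac\ell2\tanh\tfrac b2\coth u-1\big).
\]
The right side tends to infinity with $b$, so $P_b$ exists. The endpoints of a lift of $\beta$ project to the points at distance $u$ from $p$, which are therefore trapped.

An orthogeodesic from $\alpha$ to itself in $P_b$ crosses the seam from $\beta$ to $\alpha'$. By the pentagon formula, the distance $d$ from $\alpha$ to that seam satisfies $\cosh d=\sinh\delta\sinh(b/2)$. Thus $d\to\infty$, and Lemma \ref{lem:cut} gives (a).

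For (b), fix $D$ with $24\log\coth(D/4)<\eps$, and let $\eta$ be the seam from $\alpha$ to $\alpha'$. We claim that any $x\in\beta$ within distance $D$ of $\alpha\cup\eta$ in $P_b$ is within distance $D'=D'(\ell,u,D)$ of $m$ along $\beta$. Indeed, folding $P_b$ onto one hexagon does not increase distances. The geodesics of $\HH$ carrying the sides $\beta,\alpha,\eta$ of this hexagon form a configuration independent of $b$. The first has no endpoint in common with the other two, because $u<\ell/2$. This proves the claim.

Suppose now that an orthogeodesic $\lambda$ from $\alpha$ to itself or to a wall has length at most $D$. Since $b\ge r(T,m)$, we may assume that $d>D$. Then $\lambda$ enters $T$. Let $\lambda'$ be its first subarc in $T$. At an endpoint of $\lambda'$ on $\beta$, the geodesic $\lambda$ continues by an arc in $P_b$ ending on $\alpha$ or $\beta$. In the latter case this arc crosses $\eta$. By the claim, every endpoint of $\lambda'$ on $\beta$ can be joined to $m$ along $\beta$ by a path of length at most $D'$. We obtain a path from $m$ to a wall, or a loop at $m$. The loop is non-contractible, since its lift joins two different lifts of $\beta$. Hence $r(T,m)\le D+2D'$. For large $r_0$ there is thus no such $\lambda$, and Lemma \ref{lem:cut} applies.
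\end{proof}

A piece with large $r$ may lie far from the entrance, behind many handles that we cannot control. The next lemma shows that they do no harm.

\begin{lemma}\label{lem:far}
Fix a scheme, a cuff $\alpha$ with its length, $\eps>0$ and $J\subset\alpha$. There is $r_1$ with the following property. Let $\beta$ be a cuff or handle boundary beyond $\alpha$, and let $T$ be the piece immediately beyond $\beta$, with a given metric. Suppose that the chain $Z$ of pairs of pants between $\alpha$ and $\beta$ has symmetric interior cuffs, and that $r(T,m)\ge r_1$ at both feet $m\in\beta$ of the seams of $Z$. Let $\alpha'\ne\alpha,\beta$ be a cuff on $\partial Z$. Then the lengths of the cuffs of $Z$ other than $\alpha,\beta$ can be chosen so that $Z\cup T$ is an $(\eps,J)$-block with exit $\alpha'$.
\end{lemma}

\begin{proof}
Give length $1$ to the cuffs on $\partial Z$ other than $\alpha,\beta,\alpha'$. In one of the two directions, the boundary components of $Z$ have the cyclic order
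\[
\alpha,\ L_1,\ \beta,\ L_2,\ \alpha',\ L_3,
\]
where the $L_i$ are possibly empty lists. By Lemma \ref{lem:regroup}, we may build $Z$ by any symmetric gluing of pairs of pants that produces this cyclic order and the required boundary lengths. The map $F_{Z\cup T}$ does not depend on the decomposition used. We proceed in three steps.

\emph{Step 1.} If $L_1$ is empty, put $\alpha_0=\alpha$ and $J_0=J$. Otherwise use Lemma \ref{lem:skip} to attach to $\alpha$ an $\eps/3$-transparent pair of pants with exit $\alpha_0$ and third boundary component $\zeta$ on the side of $L_1$, such that the image $J_0$ of $J$ is non-empty. If $L_1$ has one member, $\zeta$ is that member. If it has more, give $\zeta$ length $1$ and attach behind it any symmetric planar surface with boundary components $\zeta,L_1$ in this order.

Only finitely many lengths of $\zeta$ occur as $\beta$ and $\alpha'$ vary. Indeed, the length is $0$ or $1$ unless $\zeta$ is a handle boundary joined to $\alpha$ by a mirror side of $Z$. Such a handle is reached by following one of the two seams from $\alpha$ straight through symmetric cuffs, so the scheme contains at most two of them. We may therefore arrange that there are only finitely many possibilities for the triple $(\alpha_0,J_0,p)$, where $p\in\alpha_0$ is the fixed point of $R$ on the side of $L_1$.

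\emph{Step 2.} For each triple choose $u\in(0,\ell(\alpha_0)/2)$ such that $J_0$ contains a point at distance $u$ from $p$. Let $r_1$ be the largest of the finitely many numbers $r_0(\ell(\alpha_0),u,\eps/3)$. Attach to $\alpha_0$ the block $P_b\cup T$ of Lemma \ref{lem:split}(b), with $b=\ell(\beta)$ and with the seam to $\beta$ starting at $p$. It is an $(\eps/3,J_0)$-block.

\emph{Step 3.} At the exit attach one further pair of pants for each member of $L_2$ and $L_3$, placing that member on the appropriate side and in the appropriate order. By Lemma \ref{lem:skip}, their union can be made $\eps/3$-transparent. The last exit is $\alpha'$.
\end{proof}

\section{Surfaces of the first kind that are not parabolic}

\begin{theorem}\label{thm:neg}
Suppose that the scheme violates {\rm(B)}. Then there are cuff lengths for which $\Gamma$ is of the first kind and some compact set $E\subset S^1$ of positive length has pairwise disjoint $\Gamma$-translates. In particular, $X$ is not parabolic. Finitely many of the lengths may be prescribed.
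\end{theorem}

Together with Theorem \ref{thm:pos}, this gives Theorem \ref{thm:main}. Call a cuff \emph{bad} if the part of the scheme beyond it violates (B). If the scheme violates (B), then bad cuffs exist, and each bad cuff is immediately followed by at least one bad cuff.

\begin{lemma}\label{lem:key}
Let $\alpha$ be a bad cuff with a given length. For every $\eps$ and $J\subset\alpha$, some finite union of pieces beyond $\alpha$ is, for suitable cuff lengths, an $(\eps,J)$-block with entrance $\alpha$ whose exits are bad cuffs.
\end{lemma}

\begin{proof}
If a pair of pants beyond $\alpha$ has two bad outgoing cuffs, skip to it and apply Lemma \ref{lem:split}(a), choosing $u$ so that a point of $J$ is trapped. Otherwise the bad cuffs from $\alpha$ onward form a single ray. Each branch off this ray satisfies (B), so there are countably many ends beyond $\alpha$. If infinitely many cuffs of the ray are non-symmetric, apply Lemma \ref{lem:twist}. If not, we may assume after skipping that all cuffs of the ray are symmetric. Two cases remain.

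Suppose that all cuffs beyond $\alpha$ are symmetric. Since $\alpha$ is bad, there are handles $T$ beyond it with $r(T)$ arbitrarily large. Let $\beta=\partial T$.

Suppose instead that some cuff beyond $\alpha$ is not symmetric. Let $\beta$ be a nearest one, and let $T$ be the pair of pants immediately beyond it. Give the other cuffs of $T$ length $1$, and let $b=\ell(\beta)$ vary. Let $m\in\beta$ be a foot of a seam of the preceding pair of pants. Its distance along $\beta$ from the feet of the seams of $T$ is at least $\kappa b$, where $\kappa>0$ depends only on the twist. Folding $T$ onto a hexagon shows that $m$ is at distance at least $\kappa b$ from the two seams of $T$ issuing from $\beta$. Every non-contractible loop in $T$ meets one of these seams. So does each of the other boundary geodesics, whose lengths are fixed. Hence $r(T,m)\ge\kappa b-O(1)\to\infty$ as $b\to\infty$.

In both cases apply Lemma \ref{lem:far}, taking for $\alpha'$ the first cuff of the ray that is not on the path from $\alpha$ to $\beta$.
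\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
We construct connected unions of pieces $W_0\subset W_1\subset\cdots$ with all lengths assigned. The boundary of $W_k$ will consist of finitely many bad cuffs, and all but finitely many cuffs of $W_k$ will have length $1$. By the collar lemma $W_k$ is then complete, so it is the convex core of $\Gamma_k=\pi_1(W_k)$. Work in the disc model, with $\Gamma_k\subset\Gamma_{k+1}$. The ordinary set $\Omega_k\subset S^1$ is the union of the open arcs behind the lifts of $\partial W_k$. Orthogonal projection induces a local diffeomorphism $\pi_k:\Omega_k\to\partial W_k$ whose fibers are the $\Gamma_k$-orbits. We also construct decreasing compact sets $E_k\subset\Omega_k$ on which $\pi_k$ is injective.

Choose a bad cuff beyond which no length is prescribed. Let $W_0$ consist of all pieces not beyond it, with the unprescribed lengths equal to $1$. Let $E_0\subset\Omega_0$ be a short closed arc. Let $I_0,I_1,\dots$ be open arcs forming a base for the topology of $S^1$.

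Given $W_k$, attach to each boundary cuff an $(\eps,J)$-block from Lemma \ref{lem:key}. If $I_k\subset\Omega_k$, use $J=\pi_k(I_k)$ on the cuff containing this set. All other sets $J$ are arbitrary. Add all pieces beyond the walls of these blocks, giving length $1$ to the cuffs not yet assigned. This defines $W_{k+1}$. By the trapping property, $I_k$ meets the limit set of $\Gamma_{k+1}$.

For each new block $Q$ we have $\pi_{k+1}=F_Q\circ\pi_k$ wherever the right side is defined. Let $E_{k+1}$ consist of the points of $E_k$ which project into the compact sets provided by transparency. Different blocks have different exits, so $\pi_{k+1}$ is injective on $E_{k+1}$. On the compact set $E_k$, the map $\pi_k$ is injective and its derivative is bounded away from zero. Thus $|E_k\setminus E_{k+1}|<2^{-k-2}|E_0|$ if $\eps$ is small enough.

The $W_k$ exhaust the pieces, so $\Gamma=\bigcup\Gamma_k$. Its limit set meets every $I_k$, and hence is $S^1$. The set $E=\bigcap E_k$ has length at least $|E_0|/2$. Each $\Gamma_k$ acts freely on $\Omega_k$, and $\pi_k$ is injective on $E$, so the translates of $E$ are disjoint. Finally, $|g'|\ge e^{-d(0,g0)}$ on $S^1$, which gives
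\[
|E|\sum_{g\in\Gamma}e^{-d(0,g0)}\le\sum_{g\in\Gamma}|gE|\le2\pi .
\]
The Poincar\'e series converges, and $X$ is not parabolic.
\end{proof}

\subsection{The flute surfaces}
\begin{proof}[Proof of Corollary \ref{cor:flute}]
A flute has no handles and countably many ends, so the first assertion follows from Theorem \ref{thm:main}. For the second, we may assume $0<t<\frac12$ after reversing the orientation. The construction above then uses only Lemma \ref{lem:twist}, with no skipping. Choose $n$ with $nt>\frac12$, and $\mu>1$ with $t(1+\mu^{-1}+\dots+\mu^{1-n})=\frac12$. The numbers
\[
a_j=\mu^{j-1},\qquad\theta_j=t(a_1+\dots+a_j)
\]
satisfy \eqref{eq:model}, which is all that the rest of the proof of that lemma needs. With $S$ and then $\ell_{n+1}$ large, every block has $\ell_{j+1}>\ell_j+1$ for $0\le j\le n$.
\end{proof}

\subsection{The end symmetric surfaces}
\begin{proof}[Proof of Corollary \ref{cor:handles}]
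Decompose the central surface of finite area into pieces along a finite tree. By Theorems \ref{thm:pos} and \ref{thm:neg}, it suffices to prove that $r(T)$ is bounded exactly when $\min\{b,c\}$ is, where $b=\ell(\beta_n)$ and $c=\ell(\gamma_n)$. This follows from
\[
\min\{b/4,c\}\le r(T)\le\min\big\{b,\ 2\sinh^{-1}\big(\cosh\tfrac c2\coth\tfrac b4\big)\big\}.
\]
The assumption on the twist of $\beta_n$ says that $m$ is the foot of a seam from $\beta_n$ to $\gamma_n$. Its length $\delta$ satisfies $\cosh\delta=\coth\frac c2\coth\frac b4$. The corresponding geodesic loop at $m$ around $\gamma_n$ has length $2\sinh^{-1}(\sinh\frac c2\cosh\delta)$. This gives the upper bound.

For the lower bound, suppose that $b>4r(T)$, and use the notation of the proof of Lemma \ref{lem:torus}. The arcs with parameters $(p_0,q_0)$ and $(q_0,p_0)$ lift to arcs of length less than $b/4$. They join the endpoints of a segment of length $b/2$ on one lift of $\beta_n$ to a second lift. The perpendicular bisector of this segment therefore meets the second lift. It starts midway between $m$ and its antipode, so it projects to the simple orthogeodesic from $\beta_n$ to itself in $T\setminus\gamma_n$. This orthogeodesic must then be $\nu$. Hence $\gamma_n=\gamma$ and $c\le r(T)$.
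\end{proof}

\section*{Appendix}

Let $g_1,g_2,\dots$ be nested, compatibly oriented geodesics of $\HH$, with $d(g_n,g_{n+1})=\eta_n>0$. Put $\tau_1=0$. Let $\tau_n-\tau_{n-1}$ be the signed distance along $g_n$ from the foot of its common perpendicular with $g_{n-1}$ to the foot of its common perpendicular with $g_{n+1}$. The following criterion is a form of the Seidel--Stern theorem on continued fractions; compare \cite[Appendix]{PS} and \cite{GL}.

\medskip
\noindent\textbf{Proposition A.1.} \emph{The $g_n$ shrink to a point if and only if $\sum\eta_n\cosh\tau_n=\infty$.}

\begin{proof}
On the arc at infinity behind $g_n$ use the coordinate $w_n=e^{y+\tau_n}$, where $y$ is the orthogonal projection to $g_n$, measured from the common perpendicular with $g_{n+1}$. Put $k_n=\tanh(\eta_n/2)$. By \eqref{eq:psi}, $w_n$ is the image of $w_{n+1}$ under the M\"obius map with matrix
\[
M_n=\begin{pmatrix}1&k_ne^{\tau_n}\\k_ne^{-\tau_n}&1\end{pmatrix}.
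\]
Write $M_1\cdots M_n=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$. In the coordinate $w_1$, the arc behind $g_{n+1}$ is $(B/D,A/C)$. The ratio of its endpoints is
\[
1+\frac{\prod_{j\le n}(1-k_j^2)}{BC}.
\]
We have $B\ge\sum_{j\le n}k_je^{\tau_j}$ and $C\ge\sum_{j\le n}k_je^{-\tau_j}$. So the ratio tends to $1$ if $\sum k_j\cosh\tau_j=\infty$. If this series converges, then $B,C\le\prod_j(1+2k_j\cosh\tau_j)<\infty$ and $\prod_j(1-k_j^2)>0$, so the ratio stays away from $1$. Since $k_j$ is comparable to $\min\{\eta_j,1\}$, this series converges exactly when $\sum\eta_j\cosh\tau_j$ does.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} L. Ahlfors and L. Sario, \emph{Riemann surfaces}, Princeton University Press, 1960.

\bibitem{BHS} A. Basmajian, H. Hakobyan and D. \v Sari\'c, \emph{The type problem for Riemann surfaces via Fenchel--Nielsen parameters}, arXiv:2011.03166.

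\bibitem{BS} A. Basmajian and D. \v Sari\'c, \emph{Geodesically complete hyperbolic structures}, Math. Proc. Cambridge Philos. Soc. 166 (2019), 219--242.

\bibitem{BE} B. Bowditch and D. Epstein, \emph{Natural triangulations associated to a surface}, Topology 27 (1988), 91--117.

\bibitem{Bu} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem{GL} E. Gordillo Herrer\'ias and N. Le Quellec, \emph{Ergodic geodesic flows and first kind flute surfaces}, arXiv:2510.24576.

\bibitem{HPS} H. Hakobyan, M. Pandazis and D. \v Sari\'c, \emph{Inducing recurrent flows by twisting on infinite surfaces with unbounded cuffs}, arXiv:2410.10057.

\bibitem{Ki} E. Kinjo, \emph{On Teichm\"uller metric and the length spectrums of topologically infinite Riemann surfaces}, Kodai Math. J. 34 (2011), 179--190.

\bibitem{Mc} C. McMullen, \emph{Hausdorff dimension and conformal dynamics III}, Amer. J. Math. 120 (1998), 691--721.

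\bibitem{Ni} P. Nicholls, \emph{The ergodic theory of discrete groups}, Cambridge University Press, 1989.

\bibitem{PS} M. Pandazis and D. \v Sari\'c, \emph{Ergodicity of the geodesic flow on symmetric surfaces}, arXiv:2211.16541.

\bibitem{Po} Ch. Pommerenke, \emph{On Fuchsian groups of accessible type}, Ann. Acad. Sci. Fenn. Ser. A I Math. 7 (1982), 249--258.

\bibitem{Ri} I. Richards, \emph{On the classification of noncompact surfaces}, Trans. Amer. Math. Soc. 106 (1963), 259--269.

\end{thebibliography}
\end{document}
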